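# A short proof of the low Mach number limit around a stationary flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deguchi proved a global-in-time low Mach number limit, with a rate, for compressible flow in $\mathbb R^3$ with a small stationary force and ill-prepared data. We give a short proof, including the construction of all the solutions involved. It rests on one energy estimate and the classical Strichartz inequality for the free wave equation, and it covers a larger range of exponents. Our smallness threshold depends on the exponents only through a lower bound $r_0>2$ for the time exponent. A separate example shows that this dependence is unavoidable.

## 1. Introduction

Consider, on $\mathbb R^3$,
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad 
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\epsilon^{-2}\nabla P(\rho)=\mathcal Av+\rho F(x),\tag{1}
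$$
with $(\rho,v)\to(\rho_\infty,0)$ at infinity. Here $\mathcal A=\mu\Delta+(\mu+\mu')\nabla\operatorname{div}$, with $\mu>0$ and $2\mu/3+\mu'\ge0$. The pressure $P$ is smooth and $P'(\rho_\infty)>0$. After multiplying $t,\rho,v,F,P,\epsilon$ by fixed constants, we may assume $\rho_\infty=P'(1)=\mu=1$.

Write $\rho=1+\epsilon a$ and $U=(a,v)$, with initial value $U_0=(a_0,v_0)$. Let $\mathbb P$ be the Helmholtz projection and $\mathbb Q=I-\mathbb P$. The limit equation is
$$
\partial_tu-\Delta u=\mathbb P\big(F-\operatorname{div}(u\otimes u)\big),\qquad u(0)=\mathbb Pv_0.\tag{2}
$$
Put
$$
B^\alpha=\dot B^\alpha_{2,\infty},\qquad X^{\alpha,N}=B^\alpha\cap\dot H^N,\qquad X=X^{1/2,4},\qquad \|F\|=\|F\|_{X^{-3/2,3}}.
$$

**Theorem 1.** *Let $2<r_0<\infty$. There are $\delta_0,C>0$ such that the following holds whenever $0<\epsilon\le1$ and $\|F\|+\|U_0\|_X\le\delta\le\delta_0$.*

**(a)** *Equations (1) and (2) have stationary solutions $U^*=(a^*,v^*)$ and $u^*$, unique in small balls of $X$ and $B^{1/2}$, with*
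$$
\|U^*\|_X+\|v^*\|_{\dot H^5}+\|u^*\|_{B^{1/2}}+\epsilon^{-1}\|a^*\|_{B^{-1/2}}+\epsilon^{-1}\|v^*-u^*\|_{B^{1/2}}\le C\|F\|.
$$

**(b)** *The Cauchy problems have unique solutions $U\in C([0,\infty);X)$ and $u\in C([0,\infty);B^{1/2})$. They satisfy $\|U(t)\|_X+\|u(t)\|_{B^{1/2}}\le C\delta$.*

**(c)** *Let $2\le p\le\infty$, $r_0\le r\le\infty$ and $\frac3p-1+\frac2r<s<\frac3p+\frac12$. With $\theta=\min(\frac1r,\frac12-\frac1p)$,*
$$
\big\|\big(a-a^*,\ (v-v^*)-(u-u^*)\big)\big\|_{L^r(0,\infty;\dot B^s_{p,1})}\le C_{p,r,s}\,\epsilon^\theta\delta.\tag{3}
$$

### Previous results

Desjardins–Grenier [8] and Danchin [4] used Strichartz estimates to prove the viscous low Mach number limit around a state at rest. A stationary flow generally decays only like $1/|x|$, so the source terms it creates need not be integrable in time.

Deguchi [6] overcame this difficulty. Part (a) is his Theorem 1.1. His main result, Theorem 1.2, consists of (b) and of (3) in the range
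$$
2<p<\infty,\qquad 2<r\le\infty,\qquad \tfrac12+\tfrac2r<s<\tfrac3p.\tag{4}
$$
To recover his formulation, use the triangle inequality to pass between $U$ and $U-U^*$, and apply $\mathbb P$ and $\mathbb Q$ to the velocity in (3).

His proof imports the global existence and decay theory of [5], as well as the theory of (2). It then diagonalizes the viscous acoustic operator, bounds the spectral projections on $L^p$, and separates the heat and wave factors by a power series. This yields a new inhomogeneous $L^{p'}\to L^p$ estimate, which in turn requires nonlinear estimates in $L^{p'}$-based spaces. The later treatment of the Korteweg system by Ni, Wang, Zhang and Zhang [13] also proceeds by spectral analysis. I know of no other proof of Deguchi's theorem.

### What is new

1. **No analysis of the viscous acoustic semigroup is needed.** Viscosity is treated as a source term. Lemma 4, proved by Jensen's inequality and Fubini's theorem, converts $L^r_tL^2_x$ bounds into $L^r_tL^q_x$ bounds with the factor $\epsilon^\theta$. The energy argument already supplies these $L^2$ bounds.
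2. **One estimate replaces the imported compressible theory and the stationary construction.** Proposition 3 gives global existence, uniqueness, decay and the stationary solution, all uniformly in $\epsilon$. We use no result from [5, 6, 7].
3. **The conclusion is stronger.** The range in (c) contains (4), and includes $L^r_tL^\infty_x$. We need only $\dot H^3$ regularity of $F$, as in the statement in [6]; the proof there uses $\dot H^4$.

The energy functional is the classical one [3, 10, 12]. The use of momentum at low frequencies and velocity at high frequencies follows [5, 7]. Obtaining stationary solutions from stability goes back, for (1), to Valli [14]. Lemma 4 is a variant of the frequency-dependent time localization in [2, 11].

### The smallness threshold

The statement in [6] introduces its threshold before the exponents. Its proof, however, absorbs a term (called $h_1$ there) whose constant depends on the exponents, so the threshold obtained depends on them. Ours depends on them only through $r_0$. No single threshold works for all $r>2$:

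**Theorem 2.** *For every small $\delta>0$ and every $\epsilon\in(0,1]$, there are $F,U_0$ with $\|F\|+\|U_0\|_X\le C\delta$ for which the left side of (3) is infinite whenever (4) holds and $2/r>1-\delta/5$.*

Theorem 1 is proved in §§2–5. Theorem 2 is proved in §6 and is not used in that proof.

## 2. Standard tools

Fix $\sigma_*=1+1/r_0\in(1,\frac32)$. Throughout, $\sigma$ and $\theta\ge0$ satisfy
$$
\tfrac12+2\theta\le\sigma\le\sigma_*,\qquad\text{and we set}\qquad \beta=\tfrac\sigma2-\tfrac14,\qquad \tfrac1q=\tfrac12-\theta .
$$
Constants in $\lesssim$ depend only on $r_0$, $\mathcal A$ and $P$.

Let $\Lambda=\sqrt{-\Delta}$ and $f^h=\mathbf 1_{\Lambda>1}f$. Let $f_j$ be the Littlewood–Paley block with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. For $N\ge2$ we have $X^{\sigma-1,N}\subset X^{\sigma,N}\subset L^\infty$ and
$$
\|f\|_{X^{\sigma,N}}\simeq\sup_{j\le0}2^{j\sigma}\|f_j\|_2+\|f^h\|_{H^N}.
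$$
See [1] for basic facts on Besov spaces.

**Products.** Put $B^\alpha_\theta=\dot B^{\alpha-3\theta}_{q,\infty}$. Bernstein's inequality gives $B^\alpha\subset B^\alpha_\theta$. The usual product law reads
$$
\|fg\|_{B_\theta^{\alpha+\gamma-3/2}}\le C\|f\|_{B^\alpha}\|g\|_{B_\theta^\gamma}\qquad(\alpha,\gamma<\tfrac32,\ \ \alpha+\gamma>3\theta),\tag{5}
$$
with $C$ locally uniform in the exponents. Indeed, if $f,g$ have norm one, their parts of frequency below $2^j$ are $O(2^{j(3/2-\alpha)})$ and $O(2^{j(3/2-\gamma)})$ in $L^\infty$. This bounds the two paraproducts. By Hölder and Bernstein, the $j$th block of the remainder has $L^q$ norm at most $C2^{3j/2}\sum_{k\ge j-C}2^{-k(\alpha+\gamma-3\theta)}$. If $f$ is measured in $\dot B^\alpha_{2,1}$, the same proof works uniformly for $\alpha+\gamma\ge3\theta$.

**Compositions.** By Moser's inequalities, $\mathcal H^k=L^\infty\cap\dot H^k$ is an algebra. Also, $\|Q(U)\|_X\le C_Q\|U\|_X$ if $Q$ is smooth, $Q(0)=0$ and $\|U\|_\infty\le\frac12$. For the $B^{1/2}$ part of this bound, use the equivalent norm $\sup_y|y|^{-1/2}\|f(\cdot+y)-f\|_2$.

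Given $U,\bar U$, write $W=U-\bar U$ and $[Q]=Q(U)-Q(\bar U)$. If $\|U\|_X,\|\bar U\|_X\le\eta$ with $\eta$ small, then
$$
\|[Q]-Q'(0)W\|_{X^{\sigma-1,3}}\le C_Q\,\eta\|W\|_{X^{\sigma,3}}.\tag{6}
$$
To see this, write the function on the left as $\int_0^1(Q'(\bar U+\tau W)-Q'(0))W\,d\tau$. Then use (5) with $(\alpha,\gamma,\theta)=(\frac12,\sigma,0)$, and the algebra $\mathcal H^3$.

**Time averages.** For $h\ge0$ let $Mh(t)=\sup_{\lambda>0}\int_0^t\lambda e^{-\lambda(t-\tau)}h(\tau)\,d\tau$. This is dominated by the Hardy–Littlewood maximal function $\sup_{0<l\le t}l^{-1}\int_{t-l}^th$. Hence, for $2\le r\le\infty$ and $0\le\gamma<1$,
$$
\|Mh\|_{L^r(0,T)}\lesssim\|h\|_{L^r(0,T)},\qquad M\big((1+\cdot)^{-\gamma}\big)(t)\le\frac{(1+t)^{-\gamma}}{1-\gamma}.\tag{7}
$$

We also use two classical theorems.

**Strichartz inequality** [9]. For $0<\theta<\frac12$,
$$
\|e^{it\Lambda/\epsilon}f\|_{L^{1/\theta}(\mathbb R;L^q)}\le C_\theta\,\epsilon^\theta\|f\|_{\dot H^{2\theta}}.\tag{8}
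$$

**Local existence** [10, 12, 15]. Fix $\epsilon$ and $F\in H^\infty$. If $U_0\in H^4$ and $\|a_0\|_\infty$ is small, then (1) has a solution $U\in C([0,T];H^4)$ with $v\in L^2(0,T;H^5)$. The time $T>0$ is bounded below in terms of $\|U_0\|_{H^4}$.

## 3. The energy estimate

Let $\mathcal L(b,z)=(\partial_tb+\epsilon^{-1}\operatorname{div}z,\ \partial_tz+\epsilon^{-1}\nabla b-\mathcal Az)$. With $m=\rho v=v+\epsilon av$, system (1) takes either of the forms
$$
\mathcal L(a,m)=(0,\ F+G),\tag{9}
$$
$$
\mathcal L(a,v)=\big(-\operatorname{div}(av),\ F-v\cdot\nabla v-K(a)\nabla a-J(a)\mathcal Av\big),\tag{10}
$$
where
$$
G=-\operatorname{div}(v\otimes v)-\nabla\Pi(a)+\epsilon R,\qquad R=aF-\operatorname{div}(av\otimes v)-\mathcal A(av),
$$
$$
\Pi=\epsilon^{-2}\big(P(\rho)-P(1)-\epsilon a\big),\qquad K=\epsilon^{-1}\big(P'(\rho)/\rho-1\big),\qquad J=1-1/\rho.
$$
The functions $\Pi,K,J$ are smooth on $|a|\le\frac12$, uniformly in $\epsilon$. They vanish at $0$, and so does $\Pi'$.

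Write $W=U-\bar U=(b,w)$ and $n=[m]$. If $\|U\|_X,\|\bar U\|_X,\|F\|\le\eta$, then
$$
\epsilon^{-1}\|n-w\|_{X^{\sigma,3}}+\|[R]\|_{X^{\sigma-2,1}}+\|[G]\|_{X^{\sigma-2,1}}\lesssim\eta\|W\|_{X^{\sigma,3}}.\tag{11}
$$
Every term except $bF$ is covered by (6). The term $bF$ is bounded in $B^{\sigma-2}$ by (5), since $F\in\dot B^{-1/2}_{2,1}$, and in $\dot H^2$ by the algebra property.

**Proposition 3.** *There is $\eta>0$ with the following property. Let $\|F\|\le\eta$, and let $U,\bar U\in C([0,T];X)$ be solutions of (1) with norms at most $\eta$.*

*(i) If $v\in L^2(0,T;\dot H^5)$, then for all $t\le T$ and all intervals $I\subset[0,T]$ of length at most one,*
$$\|U(t)\|_X+\|v\|_{L^2(I;\dot H^5)}\lesssim\|U(0)\|_X+\|F\|.$$

*(ii) For all $t\le T$,*
$$\|U(t)-\bar U(t)\|_{X^{\sigma,3}}\lesssim(1+t)^{-\beta}\|U(0)-\bar U(0)\|_X.$$

*Proof.* We prove both parts at once. For (i), replace $\bar U$ by $0$ and take $N=4$, $\sigma=\frac12$, $\Phi=F$. For (ii), take $N=3$ and $\Phi=0$. In both cases $\|\bar U\|_{X^{1/2,N+1}}\le\eta$, and $\Phi=0$ unless $\beta=0$. Set
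$$
x(t)=\|W(t)\|_{X^{\sigma,N}},\qquad A=\sup_{t\le T}(1+t)^\beta x(t),\qquad A_0=\|W(0)\|_X+\|\Phi\|.
$$
We show that $A\lesssim A_0+\eta A$.

*The linear inequality.* Let $\langle\cdot,\cdot\rangle_k=\langle(1-\Delta)^k\cdot,\cdot\rangle_{L^2}$. If $\mathcal L(\phi,z)=(f,g)$, then
$$
\tfrac12\tfrac d{dt}\|(\phi,z)\|_{H^N}^2-\langle\mathcal Az,z\rangle_N=\langle f,\phi\rangle_N+\langle g,z\rangle_N,
$$
$$
\epsilon\tfrac d{dt}\langle\nabla\phi,z\rangle_{N-1}+\|\nabla\phi\|_{H^{N-1}}^2=\|\operatorname{div}z\|_{H^{N-1}}^2+\epsilon\langle\nabla\phi,\mathcal Az+g\rangle_{N-1}-\epsilon\langle f,\operatorname{div}z\rangle_{N-1}.
$$
Put $\mathcal E=\frac12\|(\phi,z)\|^2_{H^N}+\kappa\epsilon\langle\nabla\phi,z\rangle_{N-1}$, with $\kappa>0$ small and independent of $\epsilon$. Then $\mathcal E\simeq\|(\phi,z)\|_{H^N}^2$ and
$$
\mathcal E'+c\big(\|\nabla\phi\|_{H^{N-1}}^2+\|\nabla z\|_{H^N}^2\big)\le\langle f,\phi\rangle_N+C\|(f,g)\|_{H^{N-1}}\big(\|\phi\|_{H^N}+\|z\|_{H^{N+1}}\big).\tag{12}
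$$

*Low frequencies.* For $j\le0$, apply (12) to $(b_j,n_j)$, using (9). Here $f=0$ and $g=(\Phi+[G])_j$, so $\mathcal E'+c4^j\mathcal E\lesssim\|g\|_2\,\mathcal E^{1/2}$. Since $4^{j\beta}e^{-c4^jt}\lesssim(1+t)^{-\beta}$, integration gives
$$
2^{j\sigma}\|(b_j,n_j)(t)\|_2\lesssim(1+t)^{-\beta}\|(b,n)(0)\|_{B^{1/2}}+M\big(\|\Phi+[G]\|_{B^{\sigma-2}}\big)(t).
$$
By (7) and (11),
$$
\sup_{j\le0}2^{j\sigma}\|W_j(t)\|_2\lesssim(1+t)^{-\beta}(A_0+\eta A).\tag{13}
$$

*High frequencies.* Apply (12) to $(b^h,w^h)$, using (10). The dissipation now controls $\mathcal D^2$, where $\mathcal D=\|b^h\|_{H^N}+\|w^h\|_{H^{N+1}}$. Note that $\|w\|_{X^{\sigma,N+1}}\lesssim x+\mathcal D$. The sources are $f=-(v\cdot\nabla b^h+f_1)^h$ and $g=(\Phi-g_1)^h$, where
$$
f_1=v\cdot\nabla(b-b^h)+b\operatorname{div}w+b\operatorname{div}\bar v+\operatorname{div}(\bar aw),
$$
$$
g_1=v\cdot\nabla w+K(a)\nabla b+J(a)\mathcal Aw+w\cdot\nabla\bar v+[K]\nabla\bar a+[J]\mathcal A\bar v .
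$$
Estimate $f_1$ in the algebra $\mathcal H^N$ and $g_1$ in $\mathcal H^{N-1}$. In each product one factor is $O(\eta)$ and the other is $O(x+\mathcal D)$. Thus
$$
\|f_1\|_{\dot H^N}+\|g_1\|_{\dot H^{N-1}}+\|v\cdot\nabla b^h\|_{\dot H^{N-1}}\lesssim\eta(x+\mathcal D).
$$
For the transport term, Leibniz's rule and one integration by parts give the usual bound
$$
|\langle v\cdot\nabla b^h,b^h\rangle_N|\lesssim\|\nabla v\|_{H^{N-1}}\|b^h\|_{H^N}^2\lesssim\eta\mathcal D^2.
$$
When $N=4$, this calculation is justified as usual by Friedrichs mollifiers.

For small $\eta$, (12) therefore becomes
$$
\mathcal E'+c\mathcal D^2\lesssim\eta^2x^2+\|\Phi\|^2.\tag{14}
$$
Since $\mathcal E\lesssim\mathcal D^2$ and $2\beta\le\sigma_*-\frac12<1$, (7) gives $\mathcal E(t)\lesssim(1+t)^{-2\beta}(A_0+\eta A)^2$. Together with (13), this proves $A\lesssim A_0+\eta A$, and so $A\lesssim A_0$. Integrating (14) over $I$ gives the remaining bound in (i). ∎

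## 4. Existence: proof of (a) and (b)

**The compressible flow.** Fix $\epsilon$. Truncate $U_0$ and $F$ to the frequencies $1/k\le|\xi|\le k$, which does not increase their norms. By Proposition 3(i) and continuity, the local solution $U^k$ satisfies $\|U^k(t)\|_X\lesssim\delta$. By (10), $\partial_tU^k$ is bounded in $H^2$, uniformly in $k$ and $t$. Hence $\|U^k(t)\|_{H^4}$ grows at most linearly, and $U^k$ is global.

The $U^k$ are uniformly bounded and uniformly Lipschitz in $(t,x)$. A subsequence converges locally uniformly to a solution $U$ of (1) with data $U_0$ and force $F$. By weak lower semicontinuity, $U$ inherits the bounds in Proposition 3(i) and the bound on the time derivative.

The latter bound gives continuity in $B^{1/2}$. Continuity in $\dot H^4$ follows from two standard linear facts. First, $\nabla^4v\in L^2_{\rm loc}H^1$ has time derivative in $L^2_{\rm loc}H^{-1}$, so it is continuous in $L^2$. Second, $\nabla^4a\in L^\infty L^2$ solves a transport equation with Lipschitz velocity and source in $L^2_{\rm loc}L^2$, so it too is continuous in $L^2$.

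If another solution in $C([0,\infty);X)$ agrees with $U$ at some time, its norm stays below $\eta$ for a while. By Proposition 3(ii), it continues to agree with $U$. This proves uniqueness.

**The stationary compressible flow.** Let $U^0$ be the solution with zero data. Proposition 3(ii) with $\sigma=1$ gives
$$
\|U^0(t+h)-U^0(t)\|_{X^{1,3}}\lesssim(1+t)^{-1/4}\|F\|\qquad(h\ge0).
$$
So the translates $U^0(\cdot+h)$ converge uniformly, as $h\to\infty$, to a stationary solution $U^*$. The bounds in Proposition 3(i) pass to the limit and give $\|U^*\|_X+\|v^*\|_{\dot H^5}\lesssim\|F\|$. Uniqueness follows by letting $t\to\infty$ in Proposition 3(ii).

**The incompressible flows.** Put
$$
Z=B^\sigma_\theta\cap B^2_\theta,\qquad Z'=B^{\sigma-2}_\theta\cap B^0_\theta.
$$
Denote these spaces by $Y,Y'$ when $(\sigma,\theta)=(\frac12,0)$. Then $X\subset Y\subset Z$, $X^{\sigma,3}\subset Z$ and $X^{\sigma-2,1}\subset Z'$. Applying (5) with $(\alpha,\gamma)=(\frac12,\sigma)$ and $(\frac52-\sigma_*,\sigma_*)$ gives
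$$
\|\nabla(fg)\|_{Z'}\lesssim\|f\|_Y\|g\|_Z.\tag{15}
$$
The constant is uniform in $\sigma$ and $\theta$, because $\sigma\le\sigma_*$ and $\alpha+\gamma-3\theta\ge\frac12$.

Next, $\|e^{t\Delta}f_j\|_q\lesssim e^{-c4^jt}\|f_j\|_q$ by [1, Lemma 2.4]. So if $\partial_ty-\Delta y=\mathbb Ph$, Duhamel's formula gives
$$
\|y(t)\|_Z\lesssim(1+t)^{-\beta}\|y(0)\|_Y+M(\|h\|_{Z'})(t).\tag{16}
$$

Take $Z=Y$. By (15) and (16), the contraction principle solves (2) with $\sup_t\|u(t)\|_Y\lesssim\delta$. It also solves $u^*=(-\Delta)^{-1}\mathbb P(F-\operatorname{div}(u^*\otimes u^*))$ with $\|u^*\|_Y\lesssim\|F\|$. Since $u$ is bounded in $B^2$ and $\partial_tu$ is bounded in $B^0$, $u$ is continuous in $B^{1/2}$.

Both estimates hold equally with $B^{1/2},B^{-3/2}$ in place of $Y,Y'$. This gives uniqueness of solutions that are small in $B^{1/2}$. Uniqueness in $C([0,\infty);B^{1/2})$ follows as above.

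**Comparison of the stationary flows.** Since $\operatorname{div}m^*=0$, (9) reads
$$
\epsilon^{-1}\nabla a^*-\Delta m^*=F+G(U^*).
$$
Applying $\mathbb Q$, and (11) with $\bar U=0$, gives $\|a^*\|_{B^{-1/2}}\lesssim\epsilon\|F\|$. Let $D^*=v^*-u^*$. Applying $\mathbb P$ and subtracting the equation for $u^*$ gives
$$
-\Delta(D^*+\epsilon a^*v^*)=\mathbb P\big(\epsilon R(U^*)-\operatorname{div}(D^*\otimes v^*+u^*\otimes D^*)\big).
$$
By (11) and (15), $\|D^*\|_Y\lesssim\epsilon\|F\|+\delta\|D^*\|_Y$. Hence
$$
\|D^*\|_Y\lesssim\epsilon\|F\|.\tag{17}
$$
This proves (a) and (b).

## 5. The limit: proof of (c)

Dispersion enters only through the following lemma.

**Lemma 4.** *Let $2<r<\infty$ and $0<\theta\le1/r$. Suppose that $z\in L^\infty(0,\infty;L^2)$ has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$ and solves $\partial_tz-i\epsilon^{-1}\Lambda z=h$. Then, on $(0,\infty)$,*
$$
\|z\|_{L^rL^q}\le C_\theta\,\epsilon^\theta2^{4\theta j}\big(\|z\|_{L^rL^2}+4^{-j}\|h\|_{L^rL^2}\big).
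$$

*Proof.* Let $S(\tau)=e^{-i\tau\Lambda/\epsilon}$, $\lambda=4^j$ and $g=z-h/\lambda$. Let $d\pi=\lambda e^{-\lambda\tau}d\tau$, a probability measure on $(0,\infty)$. Integrating the $\tau$-derivative of $e^{-\lambda\tau}S(\tau)z(t+\tau)$ gives
$$
z(t)=\int S(\tau)g(t+\tau)\,d\pi(\tau).
$$
By Jensen and Fubini, and then Hölder with $r\le1/\theta$,
$$
\|z\|_{L^rL^q}^r\le\int_0^\infty\!\!\int\|S(\tau)g(t)\|_q^r\,d\pi(\tau)\,dt\le\int_0^\infty\Big(\lambda\int_{\mathbb R}\|S(\tau)g(t)\|_q^{1/\theta}d\tau\Big)^{\theta r}dt.
$$
By (8), the last integrand is at most $(C_\theta\epsilon^\theta\lambda^{2\theta}\|g(t)\|_2)^r$. ∎

Let $p,r,s,\theta$ be as in (c), and put $\tilde s=s+\frac32-\frac3p$. The hypothesis on $s$ says that $\frac12+\frac2r<\tilde s<2$. Since $r\ge r_0>2$, we can choose $\sigma$ with
$$
\tfrac12+\tfrac2r<\sigma<\min(\tilde s,\sigma_*).
$$
Then $\beta r>1$. As $q\le p$ and $\sigma<\tilde s<2$, Bernstein's inequality gives $Z\subset\dot B^s_{p,1}$. It therefore suffices to prove (3) in $L^rZ$. Below, $C'$ denotes constants that may depend on $p,r,s$.

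Take $\bar U=U^*$, so that $b=a-a^*$, $w=v-v^*$ and $n=m-m^*$. Proposition 3(ii) and (11) give
$$
\|(b,w,n)\|_{X^{\sigma,3}}+\epsilon^{-1}\|n-w\|_{X^{\sigma,3}}+\|([G],[R])\|_{X^{\sigma-2,1}}\lesssim\delta(1+t)^{-\beta}.\tag{18}
$$
The right side belongs to $L^r(0,\infty)$.

**The acoustic part.** We claim that
$$
\|(b,\mathbb Qn)\|_{L^rZ}\le C'\epsilon^\theta\delta.\tag{19}
$$
If $\theta=0$, this follows from (18). Otherwise set $z=b+i\Lambda^{-1}\operatorname{div}n$. By (9),
$$
\partial_tz-i\epsilon^{-1}\Lambda z=h:=i\Lambda^{-1}\operatorname{div}(\mathcal An+[G]).
$$
By (18),
$$
\|z_j\|_{L^rL^2}+4^{-j}\|h_j\|_{L^rL^2}\le C'\delta\min(2^{-\sigma j},2^{-3j}).
$$
Lemma 4 now gives
$$
\|z\|_{L^rZ}\lesssim\sum_j\max(2^{\sigma j},2^{2j})\,2^{-3\theta j}\|z_j\|_{L^rL^q}\le C'\epsilon^\theta\delta\sum_j2^{\theta j}\min(1,2^{-j}).
$$
The series converges. Since $b=\operatorname{Re}z$ and $\mathbb Qn=-\nabla\Lambda^{-1}\operatorname{Im}z$, this proves (19).

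**The incompressible part.** Let $\tilde u=u-u^*$, $D=w-\tilde u$ and $y=\mathbb Pn-\tilde u$. Subtracting the equations gives
$$
\partial_ty-\Delta y=\mathbb P\Big(\epsilon[R]-\operatorname{div}\big(D\otimes u+(w+u^*)\otimes D+w\otimes D^*+D^*\otimes w\big)\Big).
$$
The initial value $y(0)=\mathbb P\big(\epsilon(a_0v_0-a^*v^*)-D^*\big)$ is $O(\epsilon\delta)$ in $Y$. Also $D=y+\mathbb Qn-(n-w)$. So (15)–(18) and (7) yield
$$
\|D(t)\|_Z\lesssim\|\mathbb Qn(t)\|_Z+\epsilon\delta(1+t)^{-\beta}+\delta\,M(\|D\|_Z)(t).
$$
Take $L^r(0,T)$ norms, which are finite because $D$ is bounded in $Y$. By (7), the last term is absorbed once $\delta_0$ is small, and this smallness involves the exponents only through $r_0$. Letting $T\to\infty$ and using (19), we obtain
$$
\|(b,D)\|_{L^rZ}\le C'\epsilon^\theta\delta .
$$
This completes the proof of Theorem 1. ∎

## 6. The threshold must depend on $r_0$

We prove Theorem 2. The stationary flow below amplifies a nearly constant perturbation by a factor $1+c\delta$ at each dyadic scale, and this slows the local decay. We use §§2–4 with $r_0=4$, and normalize the Fourier transform so that $\widehat{fg}=\hat f*\hat g$.

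**The example.** Let $\chi,\psi\ge0$ be smooth radial functions supported in the unit ball. Assume that $\chi\le1$, that $\chi=1$ on the ball of radius $\frac12$, and that $\int\psi=1$. Then $\Psi(\xi)=\int\psi e^{ix\cdot\xi}dx$ is real and radial, with $|\Psi|\le1$ and $|1-\Psi(\xi)|\le|\xi|$. Moreover $\Psi\ge\frac12$ on the unit ball.

Put $\mathsf p(\xi)=e_1-\xi_1\xi/|\xi|^2$. Define real divergence-free fields by
$$
\hat w_0=\delta|\xi|^{-2}\chi\,\mathsf p,\qquad \hat V_0=i\delta\,\xi_1|\xi|^{-3}\chi\,\mathsf p,\qquad V=V_0-\operatorname{curl}\Big(\chi(x/4)\int_0^1tV_0(tx)\times x\,dt\Big).
$$
The integral is a vector potential of $V_0$. So $V=0$ on the unit ball, and $V-V_0$ is $\delta$ times a fixed test function. Set
$$
a^*=\epsilon\delta\psi,\qquad F=\operatorname{div}(V\otimes V)-\Delta V+\frac{\nabla P(\rho^*)}{\epsilon^2\rho^*},\qquad U_0=(a^*,V+w_0),
$$
where $\rho^*=1+\epsilon a^*$. Then $\|F\|+\|U_0\|_X\lesssim\delta$. Since $\rho^*=1$ on the support of $V$ and the last term of $F$ is a gradient, the stationary solutions are $U^*=(a^*,V)$ and $u^*=V$.

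For $0<\lambda\le\frac12$, let $u_\lambda$ and $H_\lambda$ be the time averages of $\tilde u=u-V$ and $\tilde u\otimes\tilde u$ against $\lambda^2e^{-\lambda^2t}dt$. Put $I_\lambda=\int\psi\,u_\lambda\cdot e_1\,dx$.

**An upper bound.** Suppose that the left side of (3) is finite for some exponents in (4). Then $b,D\in L^r(0,\infty;L^1_{\rm loc})$. The mass equation reads
$$
\partial_tb+\operatorname{div}\big(bv+(a^*+\epsilon^{-1})D+a^*\tilde u\big)=0.
$$
Test it with a function in $C_c^\infty$ that equals $x_1$ on the unit ball. This gives $\int\psi\,\tilde u\cdot e_1\,dx=g_1'+g_2$, with $g_1,g_2\in L^r(0,\infty)$ and $g_1(0)=0$. By Hölder's inequality, $I_\lambda=O(\lambda^{2/r})$ as $\lambda\to0$. Theorem 2 therefore follows from the lower bound
$$
|I_\lambda|\gtrsim\delta\lambda^{1-\delta/5},\tag{20}
$$
which we now prove.

**An ODE in the frequency.** The average $u_\lambda\in Y$ has integrable Fourier transform and solves
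$$
(\lambda^2-\Delta)u_\lambda=\lambda^2w_0-\mathbb P\operatorname{div}(V\otimes u_\lambda+u_\lambda\otimes V+H_\lambda).
$$
By uniqueness for (2), $u_\lambda$ is equivariant under rotations about $e_1$. Hence $\int_{|\zeta|<\tau}\Psi\hat u_\lambda\,d\zeta=A(\tau)e_1$ for a real function $A$, with $A(0)=0$ and $A(\infty)=I_\lambda$.

In the convolutions of $\hat V$ with $\hat u_\lambda$, write
$$
\hat V(\xi-\zeta)=\mathbf 1_{|\zeta|<|\xi|}\Psi(\zeta)\hat V_0(\xi)+\mathcal K(\xi,\zeta).
$$
Since $\xi\cdot\hat V_0(\xi)=0$, we obtain
$$
\hat u_\lambda(\xi)=\frac{\delta\chi\,\mathsf p}{\lambda^2+|\xi|^2}\Big(\frac{\lambda^2}{|\xi|^2}+\frac{\xi_1^2}{|\xi|^3}A(|\xi|)\Big)+E(\xi),\tag{21}
$$
where
$$
|E(\xi)|\lesssim\frac1{|\xi|}\int|\mathcal K(\xi,\zeta)||\hat u_\lambda(\zeta)|\,d\zeta+\frac{|\xi||\hat H_\lambda(\xi)|}{\lambda^2+|\xi|^2}.
$$
Multiply the first component of (21) by $\Psi$ and integrate over the sphere $|\xi|=\tau$. This gives
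$$
A'=S+kA+\mathcal R,\qquad S=\frac{8\pi}3\,\frac{\delta\lambda^2\chi\Psi}{\lambda^2+\tau^2},\qquad k=\frac{8\pi}{15}\,\frac{\delta\tau\chi\Psi}{\lambda^2+\tau^2},\qquad|\mathcal R|\le\int_{|\xi|=\tau}|E|.
$$
Let $\omega(\tau)=\exp(-\frac12\int_0^\tau k)$ and $\|f\|_\omega=\int\omega(|\xi|)|f(\xi)|\,d\xi$. For small $\delta$ we have $0\le k\le1/\tau$, and direct integration gives
$$
\frac{\omega(\tau)}{\omega(\tau')}\le\Big(1+\frac{\tau'}\tau\Big)^{1/2},\qquad\omega(\infty)\le(2\lambda)^{\delta/5},\qquad\int_0^\infty\omega^2S\simeq\int_0^\infty S\simeq\delta\lambda.\tag{22}
$$

**The error.** We claim that
$$
\|E\|_\omega\lesssim\delta\|\hat u_\lambda\|_\omega+\delta^2\lambda.\tag{23}
$$
For the term containing $\mathcal K$, it suffices by (22) to check that
$$
\int\big(1+|\zeta|/|\xi|\big)^{1/2}\,|\xi|^{-1}|\mathcal K(\xi,\zeta)|\,d\xi\lesssim\delta\qquad(\zeta\ne0).
$$
On $|\xi|\le2|\zeta|$, this follows by scaling from $|\mathcal K|\lesssim\delta|\xi-\zeta|^{-2}+\delta|\zeta|^{-2}$. On $|\xi|>2|\zeta|$, it follows from
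$$
|\mathcal K|\lesssim\delta|\zeta||\xi|^{-3}+|\hat V(\xi)-\hat V_0(\xi)|+|\xi||\hat V_0(\xi)|.
$$

For the term containing $H_\lambda$, apply (7), (15) and (16), with $(\sigma,\theta)=(\frac54,0)$, to
$$
\partial_t\tilde u-\Delta\tilde u=-\mathbb P\operatorname{div}(\tilde u\otimes u+V\otimes\tilde u).
$$
This gives $\|\tilde u(t)\|_{B^{5/4}}\lesssim\delta(1+t)^{-3/8}$. By (5), $\|H_\lambda\|_{B^1}\lesssim\delta^2\lambda^{3/2}$. So this term contributes at most
$$
C\delta^2\lambda^{3/2}\sum_j\frac{2^{3j/2}}{\lambda^2+4^j}\lesssim\delta^2\lambda,
$$
which proves (23).

**Conclusion.** Let $\Gamma=\omega(\infty)|I_\lambda|$. The ODE gives $|\omega A|'\ge\frac12k\omega|A|-\omega|S+\mathcal R|$ almost everywhere. Hence
$$
\int_0^\infty k\omega|A|\lesssim\Gamma+\delta\lambda+\|E\|_\omega.
$$
By (21), $\|\hat u_\lambda\|_\omega$ obeys the same bound. For small $\delta$, (23) then gives $\|E\|_\omega\lesssim\delta\Gamma+\delta^2\lambda$.

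Finally, $(\omega^2A)'=\omega^2(S+\mathcal R)$ and $\omega\le1$, so
$$
\Gamma\ge\int_0^\infty\omega^2S-\|E\|_\omega\ge c\delta\lambda-C\delta\Gamma-C\delta^2\lambda.
$$
Thus $\Gamma\gtrsim\delta\lambda$ for small $\delta$. By (22), this proves (20) and Theorem 2. ∎
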